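\documentclass{amsart}

\usepackage{amsthm, amsfonts, amssymb, amsmath, enumerate, times}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calL}{{\mathcal L}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Planar Linear Systems Of Given Genus]{An Elementary Proof Of Finiteness For Planar Linear Systems Of Given Genus Assuming The SHGH Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider linear systems of plane curves with assigned multiplicities at general points.
Ciliberto, Miranda and Ro\'e's finiteness theorem says that, if the
Segre--Harbourne--Gimigliano--Hirschowitz Conjecture holds, only finitely many
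effective Cremona minimal systems have a given genus $g\geq 2$.
We deduce this from the genus formula and a one--line inequality of Noether type,
with no classification results and no study of adjoint systems.
The same computation gives the sharp bound $3g(g+1)/2$ for the degree.
It also gives finiteness, unconditionally and for points in any position,
for Cremona minimal systems of nonnegative self-intersection.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Denote by $X_n$ the blow--up of the complex projective plane at $n$ general points,
by $E_1,\ldots,E_n$ its exceptional curves, by $H$ the class of a line,
and by $K$ the canonical class.
We write $\calL=|a;b_1,\ldots,b_n|$ for the complete linear system $|aH-\sum b_iE_i|$,
with exponents for repeated entries.
The \emph{degree} $a$ and the \emph{multiplicities} $b_i$ are the \emph{numerical characters} of $\calL$.
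They determine its arithmetic \emph{genus} $g$ and its \emph{virtual dimension} $v$:
\begin{equation}\label{eq:gv}
2g-2=a(a-3)-\sum_i b_i(b_i-1),\qquad 2v=a(a+3)-\sum_i b_i(b_i+1).
\end{equation}
If $v\geq 0$, then $\calL$ is effective. Subtracting the two formulas gives
\begin{equation}\label{eq:LK}
\calL\cdot K=\sum_i b_i-3a=g-1-v.
\end{equation}

We call $\calL$, or its set of characters, \emph{Cremona minimal} if the following hold:
\begin{enumerate}[(A)]
\item $b_1\geq\cdots\geq b_n\geq 1$; we then put $b_i=0$ for $i>n$;
\item $a\geq b_1+b_2+b_3$.
\end{enumerate}
As in \cite{CMR}, condition (A) orders the points and discards those of multiplicity zero.
The Segre--Harbourne--Gimigliano--Hirschowitz Conjecture is the following statement
(see \cite[\S 1]{CM}):
\begin{quote}
(SHGH) If $\calL$ is effective and $\calL\cdot E\geq -1$ for every $(-1)$--curve $E$ on $X_n$,
then $\dim(\calL)=v$.
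\end{quote}

Our purpose is to give a short proof of the main theorem of Ciliberto, Miranda and Ro\'e
\cite[Theorem 1]{CMR}. The number of points is not fixed in its statement.

\begin{introtheorem}\label{thm:main}
Suppose that SHGH is true, and fix $g\geq 2$.
Then only finitely many sets of numerical characters $|a;b_1,\ldots,b_n|$
belong to effective Cremona minimal systems of genus $g$.
\end{introtheorem}

The argument of \cite{CMR} starts with the fixed components of linear systems under SHGH
and the Zariski decomposition of the adjoint systems $|\calL+mK|$.
It then divides the Cremona minimal systems into seven families,
following Calabri and Ciliberto \cite{CC}, and estimates the parameters of these families
(on this step see Remark \ref{rem:adjoints}).
Systems with $\calL^2>3g-3$ are handled by a further classification theorem.

We use none of these steps. The conjecture is needed only to know that $\calL\cdot K\leq g-1$.
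We then look at the intersection number $\delta$ of $\calL$ with the cubic through
the nine points of largest multiplicity.
The other multiplicities add up to at most $\delta+g-1$, so they cannot lower the genus by much.
The genus formula then bounds $\delta$, $b_{10}$, $b_3$ and $a$, in this order.
The only tool is Lemma \ref{lem:noether}, which is the classical computation behind
M.~Noether's inequality for homaloidal nets.
Estimates of this kind are also familiar in symplectic topology,
where Cremona minimal classes are called reduced; see \cite[\S 3]{LL}.

A few more lines give the best possible bounds.

\begin{introtheorem}\label{thm:sharp}
Suppose that SHGH is true, and let $\calL=|a;b_1,\ldots,b_n|$ be an effective
Cremona minimal system of genus $g\geq 2$. Then:
\begin{itemize}
\item[(a)] $a\leq 3g(g+1)/2$, with equality exactly for
$\calL=|3m;m^8,m-1,g|$, where $m=g(g+1)/2$;
\item[(b)] $n\leq 3g+6$, and equality holds for $\calL=|g+2;g,1^{3g+5}|$.
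\end{itemize}
\end{introtheorem}

We have not found (a) in the literature, although the extremal systems of genus $2$ and $3$
appear in the tables of \cite{CMR}.
Part (b) can also be extracted from the results on minimal self-intersection in \cite[\S 4]{CMR}.
Those results form a separate part of that paper, which we do not revisit.

Section \ref{sec:cr} contains Noether's inequality and our one use of SHGH.
Theorem \ref{thm:main} is proved in Section \ref{sec:finiteness},
and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.
Section \ref{sec:final} discusses Cremona equivalence, points in special position,
and adjoint systems.

\section{Cremona minimality and the SHGH conjecture}\label{sec:cr}

\begin{lemma}\label{lem:noether}
Let $|a;b_1,\ldots,b_n|$ be Cremona minimal, and let $d,m_1,\ldots,m_s$ be nonnegative
integers with $m_i\leq d$ for all $i$. Then
\[
ad-\sum_{i=1}^s b_im_i\geq b_3\Big(3d-\sum_{i=1}^s m_i\Big).
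\]
\end{lemma}

\begin{proof}
Since $b_i\leq b_3$ for $i\geq 3$, we have
\[
\sum_{i=1}^s (b_i-b_3)m_i\leq (b_1-b_3)d+(b_2-b_3)d\leq (a-3b_3)d. \qedhere
\]
\end{proof}

The next statement is well known (see \cite{Ha,Hi} and \cite[\S 1]{CM}).

\begin{corollary}\label{cor:shgh}
Suppose that SHGH is true. If $\calL$ is effective and Cremona minimal of genus $g$,
then $\calL\cdot K\leq g-1$.
\end{corollary}

\begin{proof}
We have $\calL\cdot E_i=b_i\geq 0$.
Any other $(-1)$--curve $E$ is the strict transform of a plane curve of degree $d$
with multiplicities $0\leq m_i\leq d$, and $3d-\sum m_i=-K\cdot E=1$.
So $\calL\cdot E\geq b_3\geq 0$ by Lemma \ref{lem:noether}.
Hence SHGH gives $v=\dim(\calL)\geq 0$, and we apply \eqref{eq:LK}.
\end{proof}

\section{Finiteness for a given genus}\label{sec:finiteness}

Theorem \ref{thm:main} will follow from a statement about integers,
in which neither SHGH nor effectivity is assumed.

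\begin{proposition}\label{prop:finite}
For each integer $k\geq 1$, only finitely many Cremona minimal sets of characters satisfy
$1\leq g-1\leq k$ and $\calL\cdot K\leq k$.
\end{proposition}

We treat the cases $b_3\leq 1$ and $b_3\geq 2$ in two lemmas.

\begin{lemma}\label{lem:small}
If $\calL$ is Cremona minimal with $g\geq 1$ and $b_3\leq 1$, then $a\leq g+3$.
\end{lemma}

\begin{proof}
We may assume $a\geq 4$. Since $g=\binom{a-1}2-\binom{b_1}2-\binom{b_2}2$ is positive,
we have $b_1\leq a-2$. Set $y=\max\{b_1,2\}$, so that $2\leq y\leq a-2$ and $b_2\leq a-y$.
By convexity in $y$,
\[
\binom{b_1}2+\binom{b_2}2\leq\binom y2+\binom{a-y}2\leq \binom{a-2}2+1,
\]
and therefore $g\geq a-3$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\calL$ be Cremona minimal with $1\leq g-1\leq k$, $\calL\cdot K\leq k$ and $b_3\geq 2$. Set
\[
\delta=3a-(b_1+\cdots+b_9),\qquad t=\max\{b_{10},1\},\qquad x=b_3+b_9-t.
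\]
Then:
\begin{enumerate}[(i)]
\item $\delta\geq 1$ and $x\geq t$;
\item $t\leq\delta+k$;
\item $x\delta\leq (t+1)k$;
\item $2a\leq 3(x+t+\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $b_1+b_2+b_3\leq a$, and $b_i\leq a/3$ for $i\geq 3$.
So $\delta\geq 0$, with equality only if $b_1=\cdots=b_9=a/3$.
In that case \eqref{eq:gv} would give $g\leq 1$; thus $\delta\geq 1$.
Moreover $b_3+b_9\geq\max\{2b_{10},2\}=2t$, that is, $x\geq t$.

(ii) This follows from
\begin{equation}\label{eq:tail}
\sum_{i\geq 10}b_i=\delta+\calL\cdot K\leq\delta+k.
\end{equation}

(iii) Apply Lemma \ref{lem:noether} with $d=a-3b_9$ and $m_i=b_i-b_9$ for $1\leq i\leq 9$;
here $m_i\leq d$ because $b_1+2b_9\leq a$.
Its left side is $a^2-\sum_{i\leq 9}b_i^2-b_9\delta$ and its right side is $b_3\delta$. Hence
\[
a^2-\sum_{i\leq 9}b_i^2\geq (b_3+b_9)\delta=(x+t)\delta.
\]
We insert this and \eqref{eq:tail} in the genus formula, using $b_i\leq t$ for $i\geq 10$:
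\begin{align*}
2k\geq 2g-2&=\Big(a^2-\sum_{i\leq 9}b_i^2\Big)-\delta-\sum_{i\geq 10}b_i(b_i-1)\\
&\geq (x+t)\delta-\delta-(t-1)(\delta+k)=x\delta-(t-1)k.
\end{align*}

(iv) We have
\begin{equation}\label{eq:degree}
x+t+\delta=3a-(b_1+b_2+b_4)-(b_5+\cdots+b_8)\geq 3a-a-\frac{4a}3=\frac{2a}3,
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Since $n\leq\sum b_i\leq 3a+k$, it is enough to bound $a$.
If $b_3\leq 1$, this is Lemma \ref{lem:small}.
If $b_3\geq 2$, we use Lemma \ref{lem:key}.
By (i) and (iii), $t\delta\leq x\delta\leq 2tk$, so $\delta\leq 2k$.
Then $t\leq 3k$ by (ii), and $x\leq(3k+1)k$ by (iii).
Now (iv) bounds $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:shgh}, Proposition \ref{prop:finite} applies with $k=g-1$.
\end{proof}

\section{Systems of maximal degree}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}. We first describe the extremal systems.

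\begin{example}\label{ex:duval}
Given $g\geq 2$ and $b\geq 1$, set $m=g+\binom b2$ and
\[
\calL_{g,b}=|3m;m^8,m-1,b|.
\]
This is the du Val system $|3m;m^8,m-1|$ of genus $m$ (see \cite{ABFS}) with one more point,
of multiplicity $b$.
It is Cremona minimal, because $\binom b2\geq b-1$ gives $b\leq m-1$.
Its genus is $m-\binom b2=g$, and $\calL_{g,b}\cdot K=b-1$, so $v=g-b$.
In particular $\calL_{g,g}$, for which $m=g(g+1)/2$, is effective.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) If $b_3\leq 1$, then $a\leq g+3<3g(g+1)/2$.
Otherwise Lemma \ref{lem:key} applies with $k=g-1$, by Corollary \ref{cor:shgh}.
By (iv), we need to show that $x+t+\delta\leq g^2+g$.

Suppose that $t>g$. Then $\delta\geq 2$ by (ii).
By (i) and (iii), $t\delta\leq(t+1)(g-1)<tg$, so $\delta\leq g-1$, and $t\leq 2g-2$ by (ii).
Also, (ii) and (iii) give
\[
x\leq\frac{(\delta+g)(g-1)}{\delta}\leq\frac{(g+2)(g-1)}2.
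\]
Hence $x+t+\delta\leq (g+8)(g-1)/2$. This is strictly less than $g^2+g$, since $g^2-5g+8>0$.

Suppose that $t\leq g$. Then (iii) gives $x+\delta\leq x\delta+1\leq g^2$, and the bound follows.

If $a=3g(g+1)/2$, we are in the second case, with $t=g$ and $(x-1)(\delta-1)=0$.
As $x\geq t\geq 2$, we get $\delta=1$ and $b_{10}=g$, so $n=10$ by \eqref{eq:tail}.
Equality in \eqref{eq:degree} forces $b_8=a/3$, hence $b_1=\cdots=b_8=a/3$ and $b_9=a/3-1$.
Thus $\calL=\calL_{g,g}$, which does occur by Example \ref{ex:duval}.

(b) We may assume $n\geq 3$, so that $b_3\geq 1$ and $b_1\leq a-2$.
Lemma \ref{lem:noether}, with $d=a-3$ and $m_i=b_i-1$ for $1\leq i\leq n$, reads
\[
2g-2\geq b_3\,(n-9-\calL\cdot K).
\]
Therefore $n\leq 2g+7+\calL\cdot K\leq 3g+6$.
The system $|g+2;g,1^{3g+5}|$ is Cremona minimal of genus $g$, and it is effective since $v=0$.
\end{proof}

\section{Remarks and applications}\label{sec:final}

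\subsection{Cremona equivalence}
Theorem \ref{thm:main} extends in the usual way to systems that are not Cremona minimal.

\begin{corollary}
Suppose that SHGH is true, and fix $g\geq 2$.
Consider, for all $n\geq 3$, the effective systems of genus $g$ on $X_n$
that meet every $(-1)$--curve nonnegatively; these include the ones with an integral member.
Up to Cremona transformations and points of multiplicity zero,
they have finitely many sets of numerical characters.
\end{corollary}

\begin{proof}
The hypotheses imply $a\geq 0$ and $b_i\geq 0$.
They are preserved by quadratic transformations based at three of the points,
and so is the generality of the points.
Order the multiplicities. If $a<b_1+b_2+b_3$, the transformation based at the first three points
lowers the degree to $2a-b_1-b_2-b_3$.
After finitely many steps we reach a system to which Theorem \ref{thm:main} applies.
\end{proof}

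\subsection{Points in special position}
It is asked in \cite{CMR} whether finiteness persists when the points are not general.
Effectivity alone is not enough for this.
If ten points lie on a smooth cubic, then $m$ times the cubic satisfies the conditions of
$\calL_{g,b}$, so these systems of genus $g$ are effective for all $b\geq 1$.
On the other hand, we have the following unconditional statement.

\begin{corollary}\label{cor:nef}
For each $g\geq 2$, only finitely many sets of characters satisfying
\textup{(A)} and \textup{(B)} have genus $g$ and $\calL^2\geq 0$.
\end{corollary}

\begin{proof}
Here $\calL\cdot K=2g-2-\calL^2\leq 2g-2$, so Proposition \ref{prop:finite} applies with $k=2g-2$.
\end{proof}

This covers all nef systems satisfying (A) and (B), in particular the effective ones without
fixed components, on any blow--up of the plane.
It also shows that in Theorem \ref{thm:main} one may replace SHGH by its consequence that
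every integral curve of negative self-intersection on $X_n$ is a $(-1)$--curve.
Indeed, effective Cremona minimal systems are then nef, since they meet all $(-1)$--curves
nonnegatively by the proof of Corollary \ref{cor:shgh}.

\subsection{Adjoint systems}
Let $m(\calL)$ be the least positive integer $m$ such that $|\calL+mK|$ is effective
and $|\calL+(m+1)K|$ is empty.

\begin{remark}\label{rem:adjoints}
The proof of Theorem \ref{thm:main} in the August 2025 version of \cite{CMR}
goes through the estimate
\[
m(\calL)\leq g+11+\sqrt{(g+11)^2+4(g-1)}
\]
for $n\geq 10$ and $\calL^2\leq 3g-3$.
Example \ref{ex:duval} shows that this step needs a correction.
Take $\calL=\calL_{9,9}=|135;45^8,44,9|$, with $g=9$ and $\calL^2=8$.
For $j\leq 9$ the system $|\calL+jK|$ has virtual dimension $j(17-j)/2$,
so it is effective for $0\leq j\leq 9$.
For $9\leq j\leq 45$ it contains $45-j$ times the cubic through the first nine points,
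plus exceptional curves. For $j=46$ it has negative degree.
So $m(\calL)=45$, whereas the estimate would give $m(\calL)<41$.

The reason is that a $(-1)$--curve meeting an adjoint system in degree $-e<0$
is counted there as contributing $e-1$ to $h^1$, while its contribution is $\binom e2$.
Our proof does not use this estimate, and the theorem holds as stated in \cite{CMR}.
\end{remark}

\end{document}
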